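\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def \mr {{\mathbb R}}
\def \mcc {{\mathcal C}}
\def \intx {\mathring{X}}
\def \ff {\mathrm{ff}}
\def \diag {\mathrm{Diag}}
\def \eps {\varepsilon}
\def \la {\lambda}
\def \La {\Lambda}
\def \del {\delta}
\def \ka {\kappa}
\def \p {\partial}
\def \xo {X\times_0 X}
\def \txi {\tilde\xi}
\def \teta {\tilde\eta}
\def \tzeta {\tilde\zeta}

\begin{document}
\title[Scattering relation and distance function]{The Scattering Relation and the Distance Function on Arbitrary Conformally Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lagrangian manifold which carries the scattering relation and the sojourn times extends to the boundary of the $0$-blown-up space on every conformally compact manifold, trapping or not. We deduce the asymptotics of the distance function without any convexity assumption. On an asymptotically hyperbolic manifold the remainder is always Lipschitz and semiconcave, and it is smooth if and only if the manifold is simple. On a geodesically convex one it need not be differentiable.
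\end{abstract}
\maketitle

\section{Introduction}

The metric $4dz^2/(1-|z|^2)^2$ of the hyperbolic ball becomes smooth up to the sphere when it is multiplied by the square of a boundary defining function. More generally, let $X$ be a compact connected $C^\infty$ manifold of dimension $n+1\geq2$, with interior $\intx$ and non-empty boundary defined by a function $\rho$. One calls $(\intx,g)$ a conformally compact manifold (CCM) if $\rho^2g$ extends to a $C^\infty$ Riemannian metric on $X$. Then $g$ is complete, and its sectional curvatures tend to $-\ka(y)^2$ at $y\in\p X$, where $\ka=|d\rho|_{\rho^2g}$ on $\p X$, see \cite{Ma,MM}. It is an asymptotically hyperbolic manifold (AHM) if $\ka\equiv1$. If $x$ is the distance to $\p X$ for $\rho^2g$ and $k=\rho/x$, then in a collar of $\p X$
\begin{equation}\label{prod}
g=\frac{dx^2}{k(x,y)^2x^2}+\frac{h(x,y,dy)}{x^2},\qquad k(0,y)=\ka(y),
\end{equation}
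with $k$ and $h$ smooth. We extend $x$ to a defining function on $X$. We also fix a positive $a\in C^\infty(X)$ which equals $1/\ka(y)$ in the collar, taking $a\equiv1$ on an AHM.

The manifold is non-trapping if every geodesic tends to $\p X$ in both directions. It is geodesically convex if two distinct points of $\intx$ are joined by exactly one geodesic or, equivalently, if every geodesic minimizes. Our goal is to describe the geodesics and the distance function $r(z,z')$ at infinity without either hypothesis.

Let $\varphi_t$ be the geodesic flow on $S^*\intx$. The forward flow-out of the diagonal is the conic Lagrangian submanifold of $T^*(\mr_t\times\intx\times\intx)$ given by
\begin{equation*}
\tilde\La=\{(t,\tau,z,\zeta,z',\zeta'):\ t\geq0,\ |\zeta'|_{g^*}=|\tau|\neq0,\ (z,-\zeta/\tau)=\varphi_t(z',\zeta'/\tau)\}.
\end{equation*}
We study it on the space of Mazzeo and Melrose \cite{MM}. Let $\beta_0:\xo\to X\times X$ be the blow-up of the diagonal of $\p X\times\p X$. The boundary of $\xo$ consists of the front face $\ff$ and the faces $L$ and $R$, on which $z\in\p X$ and $z'\in\p X$ respectively. The lifted diagonal $\diag_0$ meets only $\ff$. Away from $\ff$ we identify $m\in\xo$ with $(z,z')=\beta_0(m)$. Let $\rho_\ff$ define $\ff$, and put $\rho_L=x/\rho_\ff$, $\rho_R=x'/\rho_\ff$ and
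\begin{equation}\label{defs}
\psi=a(z)\log\rho_L+a(z')\log\rho_R,\qquad s=t+\psi,\qquad F=\beta_0^*r+\psi.
\end{equation}
Other defining functions change $\psi$ by a smooth function. Let $\beta_1(s,m)=(s-\psi(m),\beta_0(m))$ for interior $m$, and let $\sigma$ be the dual variable to $s$. We denote by $\La_1$ the closure of $\beta_1^*\tilde\La$ in $T^*(\mr_s\times\xo)\setminus0$. Its part over $L\cap R$ encodes the scattering relation, and $s$ encodes the sojourn time.

Melrose, S\'a Barreto and Vasy \cite{MSV} studied the flow-out for small perturbations of hyperbolic space. S\'a Barreto and Wang \cite[Theorem 1.1]{SW1} proved that it extends smoothly to the boundary on non-trapping AHM, building on the sojourn times of \cite{SWu}. See also Chen and Hassell \cite{CH1} and Wang \cite{Wa}. A polyhomogeneous extension on non-trapping CCM was obtained in \cite[Section 5]{SW2}. Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} defined the scattering map of an AHM away from the trapped geodesics. Curry and Nandi \cite{CN} analyzed the logarithmic terms of geodesics when $\ka$ varies.

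To allow for these terms, we call a function of $m$ and of parameters $\theta$ \emph{log-smooth} if it is $C^1$ up to the boundary and is locally of the form $f(m,\theta,\rho_L\log\rho_L,\rho_R\log\rho_R)$ with $f\in C^\infty$. We prove the following in Section \ref{sojourn}.

\begin{theorem}\label{soj}
Let $(\intx,g)$ be any CCM.
\begin{enumerate}
\item[(i)] One has $\sigma\neq0$ on $\La_1$, and $\La_1\cap\{|\sigma|=1,\ s\leq C\}$ is compact for every $C$.
\item[(ii)] Near each of its points, $\La_1$ is given by
\begin{equation*}
\{(s,\sigma,m,-\sigma d_m\Phi):\ d_\theta\Phi=0,\ s=\Phi(m,\theta)\},
\end{equation*}
or by the part $t\geq0$ of this set if the point has $t=0$. The function $\Phi$ is log-smooth. The differentials of the $\p_{\theta_j}\Phi$, taken in $\theta$ and in the directions tangent to all the boundary faces through the point, are independent.
\item[(iii)] If $\ka$ is locally constant, in particular on any AHM, then $\Phi\in C^\infty$. In this case $\La_1$ is a closed embedded $C^\infty$ Lagrangian submanifold, with an edge at $t=0$, transversal to all faces and corners. Otherwise $\La_1$ is not a $C^1$ submanifold transversal to $L$.
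\end{enumerate}
\end{theorem}

The point is that $s$ is proper, see Lemma \ref{size}. Geodesics which are nearly trapped move off to $s=+\infty$, and so do long geodesics whose ends approach the same boundary point. The remaining ones are handled by rescaling near $\ff$ and by Morse's method of broken geodesics \cite{Mi}.

We turn to the distance. A geodesic \emph{joins} $z',z\in X$ if these are its ends, an end on $\p X$ being a limit in infinite time. It is \emph{minimizing} if all its compact arcs are. It is \emph{conjugate} if it has a non-zero orthogonal Jacobi field vanishing at both ends; at an infinite end this means that the norm tends to zero. Let $\mcc$ be the set of $m\notin\ff\cup\diag_0$ whose two points are joined by two minimizing geodesics or by a conjugate minimizing one. By the \emph{strata} we mean the four sets $Z\times Z'$ with $Z,Z'\in\{\intx,\p X\}$, with the diagonal removed.

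\begin{theorem}\label{main}
Let $(\intx,g)$ be any CCM.
\begin{enumerate}
\item[(i)] The function $F$ extends to a Lipschitz function on $\xo$. Near each point outside $\diag_0$,
\begin{equation}\label{min}
F(m)=\min_{1\leq j\leq J}\ \min_{\theta\in\overline B_j}\Phi_j(m,\theta),
\end{equation}
where the $\overline B_j$ are closed balls and the $\Phi_j$ are phase functions as in Theorem \ref{soj}. Hence $F$ is locally semiconcave on each stratum. If $\ka$ is locally constant, it is locally semiconcave on all of $(\xo)\setminus\diag_0$.
\item[(ii)] The set $\mcc$ is closed in $\xo$, and it meets each stratum in a set of Hausdorff codimension at least one. The function $F$ is log-smooth near $m\notin\diag_0$ if and only if $m\notin\mcc$, and it is then $C^\infty$ if $\ka$ is locally constant.
\end{enumerate}
\end{theorem}

On non-trapping AHM, Chen and Hassell \cite{CH1,CH2} showed that $F$ is bounded, and smooth near $\ff\setminus\diag_0$. Lipschitz bounds with one point fixed in the interior occur in work on rigidity, see for example \cite{Du}.

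By Theorem \ref{main}, the renormalized boundary distance
\begin{equation*}
D(y,y')=\lim_{z\to y,\ z'\to y'}\big(r(z,z')+a(z)\log x+a(z')\log x'\big),\qquad y\neq y'\in\p X,
\end{equation*}
exists on every CCM. It differs from $F|_{L\cap R}$ by a function which is smooth for $y\neq y'$. As in \cite{GGSU}, we call $(\intx,g)$ \emph{simple} if it is non-trapping and no complete geodesic is conjugate.

\begin{theorem}\label{equiv}
Let $(\intx,g)$ be any CCM.
\begin{enumerate}
\item[(a)] It is geodesically convex if and only if $\mcc\subset L\cap R$.
\item[(b)] The following are equivalent: $F$ is $C^1$ away from $\diag_0$; $D$ is differentiable; the manifold is geodesically convex and two distinct boundary points are joined by exactly one geodesic. In this case $\p X$ is homeomorphic to a sphere.
\item[(c)] The following are equivalent: $F$ is log-smooth away from $\diag_0$; $D$ is locally $C^{1,1}$; the manifold is simple.
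\end{enumerate}
Moreover, $F\in C^\infty((\xo)\setminus\diag_0)$ if and only if the manifold is simple and $\ka$ is constant.
\end{theorem}

For simple AHM, the smoothness of $F$ away from $\ff\cup\diag_0$ is \cite[Proposition 5.15]{GGSU}. The converse shows that $D$ detects simplicity, as the boundary distance does on compact manifolds \cite{Iv}. For instance, in the rigidity theorem \cite[Theorem 1.1]{HM} it suffices to assume that one of the two metrics is simple.

Theorem 1.2 of \cite{SW1} asserts that $F$ is $C^\infty$ away from $\diag_0$ on every geodesically convex AHM. By the results above this is correct away from $L\cap R$. It fails on $L\cap R$, because a Lagrangian which is a graph over the interior need not be one over the corner. Eptaminitakis and Graham \cite{EG} constructed AHM on the ball with conjugate points at infinity only, and Theorem \ref{equiv} shows that $F$ is not smooth for these. In Section \ref{examples} we show that the failure can be much worse.

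\begin{theorem}\label{ex}
For each $n\geq1$ there are geodesically convex AHM on the $(n+1)$-ball, equal to hyperbolic space outside a compact set, of each of the following kinds.
\begin{enumerate}
\item[(a)] The function $D$ is not differentiable.
\item[(b)] The function $F$ is $C^1$ away from $\diag_0$, but $D$ is not locally $C^{1,\alpha}$ for any $\alpha>0$, and the $(2n-1)$-dimensional Hausdorff measure of $\mcc$ is not $\sigma$-finite.
\end{enumerate}
\end{theorem}

Thus the Lipschitz regularity and the dimension bound in Theorem \ref{main} are optimal, even for geodesically convex AHM. Remark \ref{einstein} extends the results to conformally compact Einstein metrics, which need not be smooth up to $\p X$.

\section{Geodesics at infinity, the Lagrangian manifold and sojourn times}\label{sojourn}

In the collar we write $\zeta=\xi dx+\eta\cdot dy$, so that $|\zeta|_{g^*}^2=k^2x^2\xi^2+x^2|\eta|_h^2$. On all of $\intx$ we put $\tzeta=\zeta+d(a\log x)$. In the collar its components are
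\begin{equation*}
\txi=\xi+a/x,\qquad \teta=\eta+\log x\ d_ya.
\end{equation*}
Geodesics have unit speed. The first two lemmas are versions, with the uniformity we need, of results in \cite{Ma,SWu,SW2,GGSU,CN}.

\begin{lemma}\label{escape}
There are $\eps,c,C>0$ such that every geodesic with $x(0)\leq\eps$ and $\dot x(0)\leq0$ satisfies, for $t>0$,
\begin{equation*}
\dot x<0,\quad x(t)\leq Cx(0)e^{-ct},\quad d_h(y(t),y(0))\leq Cx(0),\quad \Big|t-a(y(t))\log\frac{x(0)}{x(t)}\Big|\leq C.
\end{equation*}
Moreover $(y,\teta)$ has a limit in $T^*\p X$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\la=kx\xi$, so that $\la^2+x^2|\eta|_h^2=1$. Hamilton's equations give
\begin{equation*}
\dot x=k\la x,\quad|\dot y|_h\leq x,\quad\dot\la=-k(1-\la^2)+O(x),\quad\dot\eta=-\la^2k^{-1}\p_yk+O(1-\la^2).
\end{equation*}
If $\eps$ is small, then $\dot\la\leq-c$ whenever $x\leq\eps$ and $|\la|\leq\frac12$. So $\la<0$ for $t>0$, and $\la\leq-\frac12$ from a uniformly bounded time on. This gives the first three inequalities.

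Next, $\frac{d}{dt}(1+\la)\leq-k(1+\la)+Cx$, so $1+\la=O(e^{-ct})$ with a smaller $c$. With $y_\infty=\lim y(t)$, we get $\frac{d}{dt}\log x=-\ka(y_\infty)+O(e^{-ct})$ and $a(y(t))=\ka(y_\infty)^{-1}+O(e^{-ct})$. Integration gives the fourth inequality.

Finally, in a chart at $y_\infty$, the derivatives of $\eta$ and of $\log x\,\p_ya$ are $-\ka^{-1}\p_y\ka(y_\infty)$ and $+\ka^{-1}\p_y\ka(y_\infty)$, up to $O((1+t)e^{-ct})$. Hence $\teta$ converges.
\end{proof}

In the next two lemmas the metric may be $g$, or a family $g_p$ of metrics of the form \eqref{prod} on an open subset of the closed half-space, depending smoothly on a parameter $p$. Let $v_0$ be a point of the cosphere bundle. Let $\Gamma$ be a small hypersurface through $v_0$, transversal to the geodesic flow of $g_{p_0}$. The points $v\in\Gamma$ label the nearby geodesics, and we measure time from $\Gamma$.

\begin{lemma}\label{ends}
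Suppose that the $g_{p_0}$-geodesic through $v_0$ tends to a boundary point as $t\to\infty$. Then so do the geodesics with $(v,p)$ near $(v_0,p_0)$. Along their ends, for small $x$,
\begin{equation*}
y=Y,\qquad\teta=P,\qquad t+a\log x=T,
\end{equation*}
where $Y,P,T$ are smooth functions of $(x,x\log x,v,p)$. They are smooth in $(x,v,p)$ if $d_ya\equiv0$. The function $\txi$ is continuous up to $x=0$, and
\begin{gather}
\txi=\frac{a-k^{-1}}{x}+\frac a2|d_ya|_h^2\,x\log^2x+O(x|\log x|),\label{xi}\\
\p_vY-\p_vY|_{x=0}=O(x^2|\log x|).\label{dY}
\end{gather}
The map $v\mapsto(Y,P)|_{x=0}$ is a local diffeomorphism, and each point of $T^*\p X$ is the limit of $(y,\teta)$ along exactly one geodesic.
\end{lemma}

\begin{proof}
Put $w=x\log x$. The part of the cosphere bundle where $\dot x<0$ is given by
\begin{equation*}
x\txi=G(x,w,y,\teta,p):=a-k^{-1}\big(1-|x\teta-w\,d_ya|_h^2\big)^{1/2}.
\end{equation*}
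As a function of independent variables $x$ and $w$, $G$ is smooth near $x=w=0$ and vanishes there. The map $\zeta\mapsto\tzeta$ is symplectic, and $dT=\txi dx+\teta\cdot dy$ along a geodesic. With $x$ as the parameter, the equations of motion are therefore
\begin{equation*}
x\frac{dy}{dx}=-\p_{\teta}G,\qquad x\frac{d\teta}{dx}=\p_yG,\qquad x\frac{dT}{dx}=G-\teta\cdot\p_{\teta}G.
\end{equation*}
We write this as $x\,du/dx=V(x,x\log x,u,p)$, with $u=(y,\teta,T)$. Here $V=xV_1+wV_2$, with $V_1,V_2$ smooth and independent of $T$.

Let $q=e^{1-1/\nu}$ for $0\leq\nu\leq1$. For independent parameters $x,w$ consider
\begin{equation}\label{ode}
\frac{du}{d\nu}=\nu^{-2}V(qx,\ qw+xq\log q,\ u,p),\qquad u(0)=u_0.
\end{equation}
Since $q$ vanishes to infinite order at $\nu=0$, the right hand side is $C^\infty$ in all its variables. It vanishes identically when $x=w=0$. So for small $(x,w)$ the value $U(x,w,u_0,p)=u(1)$ is defined and smooth, and $U(0,0,u_0,p)=u_0$.

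When $w=x\log x$, one has $qw+xq\log q=qx\log(qx)$. Hence \eqref{ode} is the equation of motion in the variable $qx$. It follows that $U(x,x\log x,u_0,p)$ is the unique solution with limit $u_0$ at $x=0$.

By the proof of Lemma \ref{escape}, $(y,\teta)$ converges along the geodesic through $v_0$, so this geodesic is one of these solutions. For a fixed small $x_1>0$, the map $u_0\mapsto U(x_1,x_1\log x_1,u_0,p)$ is a local diffeomorphism. The value of $u$ at $x=x_1$ is a smooth function of $(v,p)$, and its components $(y,\teta)$ are coordinates on $\Gamma$. So $u_0$ is smooth in $(v,p)$, and the assertions about $Y,P,T$ follow. If $d_ya\equiv0$, then $V$ and $U$ do not depend on $w$.

Expanding $G/x$ gives \eqref{xi} and the continuity of $\txi$. Finally $dY/dx=-x^{-1}\p_{\teta}G$ is $O(x|\log x|)$ together with its $v$-derivatives, which gives \eqref{dY}.
\end{proof}

By a \emph{segment} we mean a geodesic $\gamma:I\to\intx$ which tends to $\p X$ at each infinite end of $I$. Here $I$ is a closed interval of positive, possibly infinite, length, and $\gamma$ is taken up to translation of the parameter. It has an initial point $z'\in X$ and a terminal point $z\in X$. Let $\zeta$ be its velocity covector at $z$, and let $\zeta'$ be minus its velocity covector at $z'$. Its sojourn time is
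\begin{equation*}
S=|I|+a(z)\log x+a(z')\log x'.
\end{equation*}
At infinite ends, $S$, $\tzeta$ and $\tzeta'$ are defined as limits, by Lemma \ref{ends}.

We write $\gamma_j\to\gamma$ if, for suitable parametrizations, $\dot\gamma_j(0)\to\dot\gamma(0)$ and the ends of $I_j$ converge to those of $I$ in $[-\infty,\infty]$. By Lemma \ref{ends}, $z,z',S,\tzeta,\tzeta'$ depend continuously on $\gamma$.

We shall use that
\begin{equation}\label{inj}
\gamma\text{ is determined by }z,\ z',\ S\text{ and }\tzeta',\text{ and if }z'\in\p X\text{ one may replace }\tzeta'\text{ by }\teta'.
\end{equation}
Indeed, $z'$ and the covector determine the geodesic and the initial end of $I$. If $z\in\p X$, the terminal end is $+\infty$. Otherwise it is determined by $S-a(z)\log x$.

Fix a segment $\gamma_0$, and take $\Gamma$ through the covector of one of its inner points. Near its terminal point use coordinates $(b,y)$. These are the coordinates $(x,y)$ if the point is on $\p X$; otherwise they are any coordinates such that $\gamma_0$ is transversal to the level sets of $b$. Choose $(b',y')$ in the same way at the initial point. The segments near $\gamma_0$ are parametrized by $(v,b,b')$, and their ends are $(b,Y)$ and $(b',Y')$.

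\begin{lemma}\label{twopoint}
The segment $\gamma_0$ is not conjugate if and only if the $2n\times2n$ matrix $\p_v(Y,Y')$ is invertible at $\gamma_0$. In that case, for $(z,z',p)$ near $(z_0,z_0',p_0)$, exactly one $g_p$-segment near $\gamma_0$ joins $z'$ to $z$, and it is not conjugate. Its sojourn time $S(z,z',p)$ is $C^1$, and is a smooth function of $(z,z',p,x\log x,x'\log x')$. Moreover $d_{z,z'}S=(\tzeta,\tzeta')$, and $\p_y\p_{y'}S$ is invertible.
\end{lemma}

\begin{proof}
Vectors $\dot v\in T_{v_0}\Gamma$ correspond bijectively to orthogonal Jacobi fields $J$. Near the terminal end, $J$ is the component of $(\p_vY\dot v)\cdot\p_y$ orthogonal to $\gamma_0$. At a finite end, $J$ thus vanishes exactly when $\p_vY\dot v$ does. At an infinite end $\gamma_0$ becomes orthogonal to the level sets of $x$, so $|J|$ is comparable to $|\p_vY\dot v|/x$. By \eqref{dY}, this tends to $0$ if $\p_vY\dot v=0$ at $x=0$, and to $\infty$ otherwise. This proves the first assertion.

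Now solve $Y=y$, $Y'=y'$ for $v$ by the implicit function theorem, treating $x\log x$ and $x'\log x'$ as independent variables. Lemma \ref{ends} then gives the stated form of $S$. In the interior, $d_{z,z'}S=(\tzeta,\tzeta')$ is the first variation formula. The right hand side and $\p_pS$ are continuous up to the boundary, so $S\in C^1$.

Finally, fix $b$ and $b'$. Both $(y,y')$ and $(y',\p_{y'}S)$ are coordinates on $\Gamma$. For the second pair this follows from Lemma \ref{ends} if $z_0'\in\p X$, and from transversality otherwise. Hence $\p_y\p_{y'}S$ is invertible.
\end{proof}

Unless its two ends are the same boundary point, a segment lies over a point $m=(z,z')\notin\ff$. With $\chi=(a(z)+a(z'))\log\rho_\ff$, we then put
\begin{equation*}
s(\gamma)=S-\chi,\qquad\iota(\gamma)=\big(s(\gamma),-1,m,(\tzeta,\tzeta')-d\chi\big)\in T^*(\mr_s\times\xo).
\end{equation*}
The map $\iota$ is continuous, and it is injective by \eqref{inj}. It maps the segments of finite length onto $\beta_1^*\tilde\La\cap\{\sigma=-1,\ t>0\}$. By truncation, $\iota(\gamma)\in\La_1$ for every $\gamma$.

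The following estimate replaces the non-trapping hypothesis.

\begin{lemma}\label{size}
Let $\gamma$ be a segment over $m\notin\ff$. Let $\del=\min(\eps,\max_\gamma x)$, and let $t_*$ be the time $\gamma$ spends in $\{x\geq\eps\}$. Then, uniformly in $\gamma$,
\begin{equation}\label{sest}
\rho_\ff\leq C\del,\qquad s(\gamma)=t_*+(a(z)+a(z'))\log(\del/\rho_\ff)+O(1).
\end{equation}
If $\gamma_j$ lie over $m_j\to m_0\notin\ff$ and $s(\gamma_j)$ is bounded above, then along a subsequence either the lengths tend to $0$, or $\gamma_j$ converges to a segment over $m_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{escape} in both time directions. It shows that $\gamma$ consists of an arc on which $x$ increases to $\del$, an arc of length $t_*$ in $\{x\geq\eps\}$, and an arc on which $x$ decreases from $\del$. Some of these may be absent. The outer arcs have lengths $a(z')\log(\del/x')+O(1)$ and $a(z)\log(\del/x)+O(1)$. If $\del<\eps$, then $x$, $x'$ and $d_h(y,y')$ are $O(\del)$. This proves \eqref{sest}.

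For the sequence, \eqref{sest} bounds $\del$ from below and $t_*$ from above. Parametrize $\gamma_j$ so that $x$ is largest at $t=0$. Then $\gamma_j(0)$ stays in a compact subset of $\intx$, and $x(\gamma_j(t))\leq Ce^{-c|t|}$ on $I_j$. Pass to a subsequence along which $\dot\gamma_j(0)$ and the ends of $I_j$ converge. The limit geodesic obeys the same bound on the limit interval, so it is a segment unless that interval is a point.
\end{proof}

Next we work near the front face. In a chart take $\rho_\ff=(x^2+x'^2+|y-y'|^2)^{1/2}$. With the parameter $p=(\rho_\ff,y')$, pull $g$ back by the map $(\hat x,\hat y)\mapsto(\rho_\ff\hat x,\,y'+\rho_\ff\hat y)$. The result is
\begin{equation}\label{rescale}
g_p=\frac{d\hat x^2}{k(\rho_\ff\hat x,y'+\rho_\ff\hat y)^2\hat x^2}+\frac{h(\rho_\ff\hat x,y'+\rho_\ff\hat y,d\hat y)}{\hat x^2}.
\end{equation}
On bounded sets this family is smooth down to $\rho_\ff=0$, where it is a hyperbolic metric of curvature $-\ka(y')^2$ on the half-space. The points $z$ and $z'$ become
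\begin{equation*}
\hat z=(\rho_L,(y-y')/\rho_\ff),\qquad\hat z'=(\rho_R,0).
\end{equation*}
Thus $(\hat z,\hat z',p)$ is a smooth function of $m\in\xo$, and $\hat z=\hat z'$ exactly on $\diag_0$. Also $s(\gamma)$ is the sojourn time of the rescaled segment, computed with $\hat x$. Similar rescalings are used in \cite{GGSU}.

Near $\diag_0$, let $E(m)\in\mr^{n+1}$ be the components of $\exp_{z'}^{-1}z$ in a local orthonormal frame. Near $\ff$ we use a frame for $g_p$ which is smooth in $p$. By \eqref{rescale}, the injectivity radius of $g$ is positive, $E$ is smooth up to $\ff$, and both $E$ and $E|_\ff$ are submersions. So
\begin{equation}\label{neardiag}
F=|E|+\psi\quad\text{near }\diag_0,
\end{equation}
and $\psi$ is smooth there.

\begin{prop}\label{front}
Let $m_0\in\ff\setminus\diag_0$. Then $F$ extends to a log-smooth function near $m_0$. Over each $m\notin\ff$ near $m_0$ there is a non-conjugate segment $\gamma_m$ with $\iota(\gamma_m)=(F(m),-1,m,dF(m))$. If $\gamma_j$ are segments over $m_j\to m_0$ with $s(\gamma_j)$ bounded above, then $\gamma_j=\gamma_{m_j}$ for large $j$.

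If instead $m_0\in\ff\cap\diag_0$, the lengths of such $\gamma_j$ tend to $0$.
\end{prop}

\begin{proof}
Let $m_0\in\ff\setminus\diag_0$. The points $\hat z_0'\neq\hat z_0$ of the closed half-space are joined by exactly one segment $\gamma_0$ of the hyperbolic metric $g_{p_0}$, and it is not conjugate. Lemma \ref{twopoint} gives segments $\gamma_m$ such that $\Phi(m)=s(\gamma_m)$ is log-smooth up to $\ff$. By the first variation formula, the covector in $\iota(\gamma_m)$ is $d\Phi(m)$.

Now let $m_0\in\ff$ be arbitrary and let $\gamma_j$ be as in the statement. By \eqref{sest}, $\del_j/\rho_\ff(m_j)$ is bounded above and below. In particular $\del_j\to0$. By Lemma \ref{escape} the rescaled segments stay in a bounded set, and their highest points stay in a compact subset of the open half-space. With time measured from those points, $\hat x\leq Ce^{-c|t|}$.

As in Lemma \ref{size}, every subsequence has a further subsequence which either shrinks to an interior point or converges to a $g_{p_0}$-segment. By Lemma \ref{ends}, the ends of the limit are $\hat z_0'$ and $\hat z_0$. If $m_0\in\diag_0$ only the first case can occur. If $m_0\notin\diag_0$ the limit is $\gamma_0$, and Lemma \ref{twopoint} gives $\gamma_j=\gamma_{m_j}$ for large $j$.

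Over an interior point $m$, a minimizing geodesic has $s=F(m)\leq\Phi(m)$. By what was just shown, it equals $\gamma_m$ when $m$ is close to $m_0$. Hence $F=\Phi$ near $m_0$.
\end{proof}

Away from $\ff$ the phase functions come from broken geodesics.

\begin{lemma}\label{phase}
Let $\gamma_0$ be a segment over $m_0\notin\ff$. There is a log-smooth function $\Phi(m,\theta)$, defined near a point $(m_0,\theta^0)$, with the following properties.
\begin{enumerate}
\item[(a)] $\Phi(m,\theta)\geq F(m)$ for interior $m$.
\item[(b)] The solutions of $d_\theta\Phi=0$ correspond bijectively to the segments $\gamma$ near $\gamma_0$, and $\iota(\gamma)=(\Phi,-1,m,d_m\Phi)$.
\item[(c)] The matrix $\p_{(y',\theta)}\p_\theta\Phi$ has rank $\dim\theta$.
\item[(d)] If $\p_\theta^2\Phi(m_0,\theta^0)$ is invertible, then $\gamma_0$ is not conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Short arcs are not conjugate. The same holds for the tail of an infinite end, from a point $z_1$ far enough out. Indeed, for such tails $\rho_\ff$ is comparable to $\del=x(z_1)\to0$. So $s$ is bounded by \eqref{sest}, and Proposition \ref{front} applies.

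We can therefore cut $\gamma_0$ at $N\geq1$ points into non-conjugate segments. Through these points take small hypersurfaces $H_1,\dots,H_N$ transversal to $\gamma_0$, and let $\theta=(\theta_1,\dots,\theta_N)\in H_1\times\dots\times H_N$. Join $z',\theta_1,\dots,\theta_N,z$ successively by the segments of Lemma \ref{twopoint}. For interior $m$, let $\Phi$ be the total length plus $\psi(m)$. This gives (a). Since $\Phi$ is the sum of the sojourn times of the pieces and of a smooth function, it is log-smooth.

The derivative $\p_{\theta_j}\Phi$ is the difference of the restrictions to $H_j$ of the incoming and outgoing unit covectors. Both are close to the covector of $\gamma_0$, which is transversal to $H_j$. So the derivative vanishes exactly when the two covectors agree. This proves (b).

Fix $b,b'$, and write $\theta_0=y'$ and $\theta_{N+1}=y$. Then $\p_{\theta_j}\Phi$ depends only on $\theta_{j-1},\theta_j,\theta_{j+1}$. Its derivative in $\theta_{j-1}$ is invertible by Lemma \ref{twopoint}. So $\p_{(\theta_0,\dots,\theta_{N-1})}\p_\theta\Phi$ is block triangular and invertible, which gives (c).

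For (d), suppose $\p_v(Y,Y')\dot v=0$, and let $\dot\theta$ be the corresponding variation of the points of intersection with the $H_j$. Differentiating $\p_\theta\Phi=0$ gives $\p_\theta^2\Phi\,\dot\theta=0$, so $\dot\theta=0$. The first piece is not conjugate, so $\dot v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soj}]
The set $\beta_1^*\tilde\La$ is invariant under multiplication of covectors by non-zero reals, so we work at $\sigma=-1$. Take a sequence in $\beta_1^*\tilde\La\cap\{\sigma=-1,\ s\leq C\}$, with base points $m_j\to m_0$. By Lemma \ref{size} and Proposition \ref{front}, a subsequence falls under one of three cases.

\emph{Case 1: $t_j\to0$.} Then $m_0\in\diag_0$. Take $\Phi=\theta\cdot E(m)+\psi(m)$, with $\theta$ in the unit sphere. Its critical points are given by $E=t\theta$ with $t\in\mr$, and they are non-degenerate in the required sense because $E$ and $E|_\ff$ are submersions. For $t>0$ one has $\Phi=|E|+\psi$ and $d_m\Phi=d(|E|+\psi)$ there. By \eqref{neardiag}, the part $t\geq0$ of the Lagrangian of $\Phi$ is the closure of the part of $\beta_1^*\tilde\La$ with $t$ small.

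\emph{Case 2: $m_0\in\ff\setminus\diag_0$.} The points eventually lie on the graph of $(F,dF)$. We take $\Phi=F$, with no variable $\theta$.

\emph{Case 3: $m_0\notin\ff$, and the segments converge to a segment $\gamma_0$.} The points converge to $\iota(\gamma_0)$, and we take $\Phi$ from Lemma \ref{phase}. By Lemma \ref{size} and the injectivity of $\iota$, the convergence $\iota(\gamma_j)\to\iota(\gamma_0)$ implies $\gamma_j\to\gamma_0$. So near $\iota(\gamma_0)$ the set $\La_1$ is exactly the image of the segments near $\gamma_0$.

In each case a subsequence converges. Hence the covectors are bounded on $\{\sigma=-1,\ s\leq C\}$, and (i) follows. The limit point determines which case occurs, so (ii) follows as well.

If $\ka$ is locally constant, no logarithms arise in Lemma \ref{ends}, and $\Phi\in C^\infty$. By the non-degeneracy in (ii), the critical set of $\Phi$ is a smooth manifold transversal to all faces and corners, and it is immersed as a Lagrangian. We have seen that it parametrizes a full neighborhood in $\La_1$, so $\La_1$ is embedded.

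Suppose instead that $d\ka(y)\neq0$. Take $m\in L\setminus(R\cup\ff)$ close to $\ff$, with $z=y$. Near $\iota(\gamma_m)$, the slice $\sigma=-1$ of $\La_1$ is the graph of $(F,dF)$. Along the end of $\gamma_m$, which is a Lipschitz curve in the parameter $x$, we have $\p_xF=\txi-\p_x\chi$. By \eqref{xi}, $dF$ is not Lipschitz near $m$. On the other hand, the part of this graph over $L$ is a smooth graph. If $\La_1$ were a $C^1$ submanifold transversal to $L$, the projection of the slice to $\xo$ would be a local $C^1$ diffeomorphism. Then $dF$ would be $C^1$, a contradiction.
\end{proof}

\section{Asymptotics and regularity of the distance function}\label{distfunc}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Near $\ff\cup\diag_0$ the result follows from Proposition \ref{front} and \eqref{neardiag}. Let $m_0\notin\ff\cup\diag_0$. The line $y=\mathrm{const}$ joins a point of the collar to the compact set $\{x\geq\eps\}$, and has length $-a\log x+O(1)$. Hence $F\leq C$ at the interior points near $m_0$.

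By Lemma \ref{size}, the segments over $m_0$ with $s\leq C$ form a compact set. Cover it by finitely many of the neighborhoods in Lemma \ref{phase}, corresponding to functions $\Phi_j$ and to $\theta$ in open balls $B_j$. We take $\Phi_j$ to be defined near $\{m_0\}\times\overline B_j$. By Lemma \ref{size} again, if $m$ is an interior point close to $m_0$, every minimizing geodesic over $m$ lies in one of these neighborhoods. So $F(m)=\Phi_j(m,\theta)$ for some $j$ and some $\theta\in B_j$. Together with Lemma \ref{phase}(a), this proves \eqref{min} in the interior.

Since the $\Phi_j$ are $C^1$, the right hand side of \eqref{min} is Lipschitz up to the boundary, and it gives the extension of $F$. A minimum of functions with uniformly bounded second derivatives is semiconcave. The $\Phi_j$ are smooth on each stratum, and they are smooth up to the boundary if $\ka$ is locally constant.
\end{proof}

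By continuity, Lemma \ref{phase}(a) now holds up to the boundary, and $s(\gamma)\geq F(m)$ for every segment over $m$. Equality holds exactly when $\gamma$ is minimizing. Indeed, the truncations of a minimizing segment satisfy the equality, while if some compact arc can be shortened, all long truncations can be shortened by the same amount.

By Lemma \ref{size}, a minimizing segment exists over every $m\notin\ff\cup\diag_0$. Over a compact set of such $m$, the minimizing segments form a compact set. Finally, the two ends of a minimizing complete geodesic are distinct. Otherwise \eqref{sest} would give $s\to\infty$ for its truncations, whereas $F$ is bounded.

\begin{lemma}\label{criterion}
Let $m_0=(z_0,z_0')\notin\ff\cup\diag_0$, and let $Z'$ be whichever of $\intx$ and $\p X$ contains $z_0'$. If $F(z_0,\cdot)|_{Z'}$ is differentiable at $z_0'$, then there is only one minimizing segment over $m_0$. Moreover, the following are equivalent.
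\begin{enumerate}
\item $m_0\notin\mcc$.
\item $F$ is log-smooth near $m_0$.
\item There is a $C^2$ function $f$ near $z_0'$ in $Z'$ such that $f\leq F(z_0,\cdot)$, with equality at $z_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a minimizing segment over $m_0$, and let $\Phi$ be its phase function. Then
\begin{equation}\label{touch}
\Phi(z_0,z',\theta)\geq F(z_0,z'),\quad\text{with equality at }(z_0',\theta^0).
\end{equation}
If $F(z_0,\cdot)|_{Z'}$ is differentiable at $z_0'$, its differential equals that of $\Phi(z_0,\cdot,\theta^0)|_{Z'}$. This determines $\tzeta'$, or $\teta'$ if $Z'=\p X$. By \eqref{inj} it determines $\gamma_0$.

Assume (1). By compactness, the minimizing segments over points near $m_0$ are near $\gamma_0$. So (2) follows from Lemma \ref{twopoint}, with $F$ smooth if $\ka$ is locally constant. Clearly (2) implies (3).

Assume (3). Together with \eqref{touch}, it shows that $F(z_0,\cdot)|_{Z'}$ is differentiable at $z_0'$, so $\gamma_0$ is unique. It also shows that the Hessian of $\Phi-f$ in $(y',\theta)$ is positive semidefinite at $(z_0',\theta^0)$. Suppose $\p_\theta^2\Phi\,\dot\theta=0$. Then $(0,\dot\theta)$ is a null vector of this semidefinite form, so it lies in the kernel. Hence $\p_{y'}\p_\theta\Phi\,\dot\theta=0$ as well, and $\dot\theta=0$ by Lemma \ref{phase}(c). By Lemma \ref{phase}(d), $\gamma_0$ is not conjugate.
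\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Lemma \ref{criterion}, Proposition \ref{front} and \eqref{neardiag} give everything except the dimension bound. Fix a stratum, of dimension $d$.

At a point with two minimizing segments, the restriction of $F$ to the stratum is not differentiable. The points where a semiconcave function is not differentiable form a countably $(d-1)$-rectifiable set \cite[Section 4.1]{CS}.

The segments over the stratum form a $C^\infty$ manifold of dimension $d$. Its coordinates are $v$ and those of $b,b'$ which belong to finite ends. By Lemma \ref{twopoint}, the conjugate segments are the critical points of the smooth map which sends a segment to its ends. For a $C^\infty$ map, the image of the set where the rank is at most $d-1$ has Hausdorff dimension at most $d-1$ \cite[3.4.3]{Fe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(a) Geodesic convexity is equivalent to the absence of cut points, that is, to $\mcc$ not meeting the interior. Assume this, and let $m_0=(y,z_0')$ with $y\in\p X$ and $z_0'\in\intx$. The function
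\begin{equation*}
B(z')=\lim_{z\to y}\big(r(z,z')+a(z)\log x\big)
\end{equation*}
differs from $F(y,z')$ by a smooth function. Prolong a minimizing segment over $m_0$ backwards beyond $z_0'$, to a point $z''$. The triangle inequality gives $B(z')\geq B(z'')-r(z'',z')$. Equality holds at $z_0'$, because the prolonged geodesic is minimizing. The right hand side is smooth near $z_0'$, so $m_0\notin\mcc$ by Lemma \ref{criterion}. The face $R$ is symmetric.

(b) The first condition implies the second. Assume the third. By (a), there is exactly one minimizing segment $\gamma$ over each $m\notin\ff\cup\diag_0$, and by compactness it depends continuously on $m$. In the interior, $dF(m)$ is the covector in $\iota(\gamma)$. So $dF$ extends continuously to the boundary away from $\ff$. With Proposition \ref{front}, this gives the first condition.

Now assume that $D$ is differentiable, and fix $y'\in\p X$. By Lemma \ref{criterion}, there is a unique minimizing segment from $y'$ to each $y\in\p X\setminus\{y'\}$. Let $\Psi(y)\in T^*_{y'}\p X$ be its covector $\teta'$. The map $\Psi$ is continuous by compactness, and injective because $\teta'$ determines the geodesic.

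It is also proper. If $y\to y'$, then $\rho_\ff\to0$ while $s=F$ stays bounded, so $\del\to0$ by \eqref{sest}. But by Lemma \ref{ends}, the geodesics with $\teta'$ in a compact set all reach a fixed positive value of $x$.

By invariance of domain, the image of $\Psi$ is open, and by properness it is closed. So $\Psi$ is a homeomorphism onto $T^*_{y'}\p X$, and $\p X$ is a topological sphere. Since $y'$ was arbitrary, every geodesic which comes from $\p X$ is minimizing, and is the only geodesic with its ends.

Conversely, a minimizing complete geodesic leaves every compact set, so it comes from $\p X$. Thus in $S^*\intx$ the non-empty open set of covectors whose geodesic comes from $\p X$ coincides with the closed set of those whose complete geodesic is minimizing. Since $S^*\intx$ is connected, every geodesic is minimizing. This is the third condition.

(c) By Theorem \ref{main}, the first condition means $\mcc=\emptyset$, and it implies that $D$ is smooth. Conversely, let $D$ be locally $C^{1,1}$. Then condition (3) of Lemma \ref{criterion} holds on $(L\cap R)\setminus\ff$, with $f$ quadratic. By (b) and (a), $\mcc=\emptyset$.

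If $\mcc=\emptyset$, every complete geodesic is minimizing by (a). So it joins two distinct boundary points and is not conjugate. Hence the manifold is simple.

Assume finally that the manifold is simple. For AHM the conclusions which follow were obtained in \cite{GGSU} by a different method. For $v\in S^*\intx$, let $i(v)$ be the supremum of the Morse indices of the compact arcs of its geodesic. The matrix $\p_v(Y,Y')$ is invertible at $x=x'=0$, and hence for all nearby $v$ and all small $x,x'>0$. These arcs form a connected family of non-conjugate geodesics, on which the index is constant. So $i$ is locally constant on $S^*\intx$. It vanishes on a minimizing complete geodesic, so $i\equiv0$, and $\intx$ has no conjugate points.

Therefore $\exp_{z'}:T_{z'}\intx\to\intx$ is a covering. It is proper, because by Lemma \ref{escape} the escape to infinity is locally uniform in the initial direction. Its deck group is then a finite group acting freely on $\mr^{n+1}$, so it is trivial. Thus the manifold is geodesically convex, and all geodesics are minimizing.

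For $y'\in\p X$, consider the map $T^*_{y'}\p X\to\p X\setminus\{y'\}$ which sends $\teta'$ to the other end of its geodesic. It is a local diffeomorphism by Lemmas \ref{ends} and \ref{twopoint}. It is onto and proper, by the existence and compactness of minimizing segments. So it is a covering of a connected space. By Proposition \ref{front}, points near $y'$ have only one preimage, so the map is bijective. Together with (a), this gives $\mcc=\emptyset$.

For the last assertion, suppose $F$ is smooth away from $\diag_0$. Then the manifold is simple and $\p X$ is connected. Also $d\ka=0$, since we saw in the proof of Theorem \ref{soj} that otherwise $dF$ is not Lipschitz. The converse follows from (c) and Theorem \ref{main}(ii).
\end{proof}

\begin{remark}\label{einstein}
Suppose that $k$ and $h$ in \eqref{prod} are only smooth functions of $(x,x^2\log x,y)$. By \cite{CDLS}, every $C^2$ conformally compact Einstein metric with $n\geq2$ and smooth conformal infinity has this form in a suitable collar.

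The proof of Lemma \ref{escape} is unchanged. In Lemma \ref{ends}, $G$ is still a smooth function of $(x,w)$, because $x^2\log x=xw$, and \eqref{xi} and \eqref{dY} still hold. In \eqref{rescale} one has
\begin{equation*}
x^2\log x=\rho_\ff^2\,\hat x^2\log\hat x+\hat x^2\,\rho_\ff^2\log\rho_\ff,
\end{equation*}
and we include the $C^1$ function $\rho_\ff^2\log\rho_\ff$ among the parameters $p$. The rest of the argument applies as written.

So Theorem \ref{soj}(i),(ii), Theorem \ref{main} and Theorem \ref{equiv}(a)--(c) hold for these metrics, provided log-smooth functions may also depend on $\rho_\ff\log\rho_\ff$. The additional claims for locally constant $\ka$ must be omitted.
\end{remark}

\section{Geodesically convex examples}\label{examples}

We prescribe the scattering angle of a rotationally symmetric metric by Abel inversion, as in the classical method of Herglotz and Wiechert. Let $\mu\in C^\infty([0,\infty))$ satisfy
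\begin{equation}\label{mu}
\mu\geq0,\qquad\mu(0)>0,\qquad\mu(u)=\frac{2}{1+u}\ \text{ for large }u,\qquad\int_0^\infty\mu(q^2)\,dq=\pi.
\end{equation}
In polar coordinates $(\varrho,\omega)$ on $\mr^{n+1}$, set
\begin{equation*}
g=f(\varrho)^2d\varrho^2+\varrho^2d\omega^2,\qquad f(\varrho)=\frac1\pi\int_0^\infty\mu(\varrho^2+q^2)\,dq=\frac1\pi\int_\varrho^\infty\frac{\mu(u^2)\,u\,du}{\sqrt{u^2-\varrho^2}}.
\end{equation*}
The function $f$ is positive and smooth in $\varrho^2$, and $f(0)=1$. So $g$ is smooth at the origin. For large $\varrho$ one has $f=(1+\varrho^2)^{-1/2}$, so $g$ is hyperbolic there. With $x=1/\varrho$ it has the form \eqref{prod}, with $k^2=1+x^2$ and $h=d\omega^2$.

\begin{prop}\label{abel}
This AHM is geodesically convex. A complete geodesic with angular momentum $\ell\geq0$ joins two boundary points at angular distance
\begin{equation*}
\Theta(\ell)=\int_\ell^\infty\mu(u^2)\,du.
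\end{equation*}
\end{prop}

\begin{proof}
Each geodesic lies in a plane through the origin. With $\phi$ the polar angle in that plane, $\varrho^2\dot\phi=\ell$ and $f^2\dot\varrho^2=1-\ell^2/\varrho^2$. If $\ell=0$, the geodesic is a diameter and the angle is $\pi=\Theta(0)$. If $\ell>0$, then $\varrho$ decreases from $\infty$ to $\ell$ and returns to $\infty$. The angle swept is
\begin{equation*}
2\int_\ell^\infty\frac{\ell f(\varrho)\,d\varrho}{\varrho\sqrt{\varrho^2-\ell^2}}
=\frac2\pi\int_\ell^\infty\mu(u^2)\,\ell u\int_\ell^u\frac{d\varrho}{\varrho\sqrt{(\varrho^2-\ell^2)(u^2-\varrho^2)}}\,du.
\end{equation*}
In the variable $\varrho^{-2}$ the inner integral is seen to be $\pi/(2\ell u)$. So the angle is $\Theta(\ell)$, which lies in $(0,\pi)$.

Antipodal points are therefore joined only by the diameter, which must be minimizing. Let $y',y$ be at angular distance $\phi\in(0,\pi)$. The geodesics from $y'$ to $y$ lie in the plane of these two points, and there is one for each $\ell\in\Theta^{-1}(\phi)$. This set is a point or an interval, since $\Theta$ is monotone.

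These geodesics form a smooth family with fixed ends. By Lemma \ref{phase}(b) they correspond to a smooth curve of critical points of $\Phi(m,\cdot)$, so $s$ is constant on the family. One of them is minimizing, and hence all of them are. Thus every geodesic is minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
For any compact $K\subset(0,\infty)$ there is a $\mu$ satisfying \eqref{mu} such that $\mu(\ell^2)$ vanishes exactly for $\ell\in K$. To obtain one, cut off $2/(1+u)$ to large $u$, and add a suitable positive multiple of a non-negative compactly supported function with the required zeros.

(a) Let $K$ be an interval. Then $\Theta$ is constant on $K$, so some pairs of boundary points are joined by a continuum of minimizing geodesics. By Lemma \ref{criterion}, $D$ is not differentiable at these pairs.

(b) Let $K$ be a Cantor set. Then $\Theta$ is strictly decreasing, so distinct boundary points are joined by exactly one geodesic. By Theorem \ref{equiv}(b), $F$ is $C^1$ away from $\diag_0$.

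By symmetry, $D$ is a function of the angular distance $\phi$. Its derivative in $y$ is the covector $\teta=\eta$ of the minimizing geodesic, so
\begin{equation*}
dD/d\phi=\Theta^{-1}(\phi),\qquad0<\phi<\pi.
\end{equation*}
Every point of $K$ is a limit of zeros of $\Theta'$, so $\Theta'$ vanishes there to infinite order. Hence $\Theta^{-1}$ is not H\"older continuous near any point of $\Theta(K)$, and $D$ is not $C^{1,\alpha}$ there for any $\alpha>0$.

By Theorem \ref{main}(ii), $\mcc$ contains the sets $\{\phi=\phi_0\}$ for all $\phi_0\in\Theta(K)$. These are uncountably many disjoint hypersurfaces in $\p X\times\p X$, each of positive $(2n-1)$-dimensional measure. So that measure is not $\sigma$-finite on $\mcc$.
\end{proof}

\end{document}
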